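\documentclass[twocolumn,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\eps}{\epsilon}
\newcommand{\nhat}{\hat{n}}

\begin{document}

\title{Multi-detector consistency with guaranteed accuracy for gravitational wave searches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Searches for compact binary mergers rank a candidate by how well its amplitudes, phases and arrival times across a detector network match a single source. The optimal ranking requires an integral over seven extrinsic parameters, which is presently approximated with lookup tables, sampling or trained networks. We show that a population of isotropically oriented sources, uniform in volume up to an arbitrarily distant taper, is exactly a positive mixture of Gaussians in the two circular polarization amplitudes. The integral over distance, inclination, polarization and phase then becomes a short sum of elementary functions, with weights that do not depend on the number or geometry of the detectors and with a proven error bound. The number of terms grows as $\ln^2\rho$ with the signal-to-noise ratio $\rho$, whereas we prove that any fixed set of sampled orientations needs at least of order $\rho^2/\ln\rho$. We also bound the error of the remaining sum over sky position and time. Together these results give an explicit limit, which can be made arbitrarily small, on how many more signals any other statistic can find at the same false alarm probability.
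\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Ground-based gravitational wave observatories have by now detected several hundred compact binary mergers. As KAGRA and LIGO-India join the two LIGO detectors and Virgo, searches must combine four or five instruments whose sensitivities are unequal and change with time.

A source fixes the amplitude, phase and arrival time in every detector through only seven extrinsic parameters, while noise is subject to no such constraint. The most powerful way to use this fact is to average the likelihood over the astrophysical distribution of those parameters~\cite{searle2008,prix2009}. No closed form is known for this average, and three kinds of approximation are in use.

The first models the distribution of single-detector triggers. Hanna et al.~\cite{hanna} place sources on a grid of sky positions and orientations, add Gaussian errors whose covariance is frozen at a fiducial signal-to-noise ratio (SNR), and reduce the sum over the grid to a nearest-neighbor lookup. This takes less than a millisecond and has been extended to include KAGRA~\cite{tsukada}. The PyCBC search uses Monte Carlo histograms~\cite{nitz,davies}, which become too large beyond three detectors. Insley et al.~\cite{insley} recently replaced them with normalizing flows, trained for each network and each set of relative sensitivities. By relaxing some of the earlier modeling assumptions they recovered over 6\% more signals for certain detector pairs, so the errors in such models can matter.

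The second integrates the likelihood of the matched filter outputs directly. BAYESTAR uses a fixed quadrature in inclination and polarization~\cite{singer}. The coherent score~\cite{olsen,roulet} uses importance sampling, and reaches 10\% precision in about 50\,ms even with higher harmonics. Quadratures adapted to the likelihood peak have been developed for loud signals~\cite{rift}. For two detectors, Boybeyi, Mandic and Romano~\cite{boybeyi} give an exact power series, which must be carried to order $\rho^2/2$ at SNR $\rho$ and is then tabulated for the pair. To our knowledge, no method of either kind has an error bound that is known in advance and covers every network.

The third alters the problem so that the amplitude integral is analytic. Burst searches assume Gaussian polarization amplitudes~\cite{searle2009}, and may sum over a few variances and the two circular polarizations~\cite{was}. Hu et al.~\cite{hu} fit a bimodal Gaussian prior for sky localization. Continuous wave searches expand about a network with equal response to both polarizations~\cite{bero} or about weak signals~\cite{prix2024}. These statistics are cheap, but in general they differ from the likelihood ratio of the physical population.

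In this work we show that the Gaussian integrals of the third approach can reproduce the physical population to any accuracy. This gives an evaluation of multi-detector consistency that needs no fiducial SNR, nearest-neighbor approximation, sampling or training, and whose error is bounded at every step. One table of a few hundred terms serves any number of detectors. We use the circular polarization and fourth-root coordinates of Whelan et al.~\cite{whelan}, a classical factorization into gamma variables~\cite{williams}, and the idea of approximating power laws by sums of exponentials with the trapezoidal rule~\cite{beylkin,trefethen}. What is new is the exact mixture for the physical prior, the error bounds, and their consequences for cost and detection efficiency. All of the results are analytic.

\section{The Likelihood Ratio}\label{sec:lr}

In this section we construct the statistic and bound its error. We consider $N$ detectors and one non-precessing, quadrupolar template. Let $d_k(f)$ be the whitened data of detector $k$ in a segment of length $T_s$, at the positive multiples $f$ of $1/T_s$ up to $f_{\max}$. In Gaussian noise the real and imaginary parts of the data are independent unit normal variables, with joint density $P_0(d)$. A source in direction $\nhat$ with arrival time $t$ adds
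\begin{equation}
h_k(f)=a_k\,\hat h_k(f)\,e^{-2\pi i f t_k},\qquad t_k=t-\vec r_k\cdot\nhat/c,
\end{equation}
where $\sum_f|\hat h_k|^2=1$ and $\vec r_k$ is the detector position. At distance $D$, inclination $\iota$, polarization angle $\psi$ and phase $\phi$,
\begin{equation}
a_k=\frac{\sigma_k e^{i\phi}}{D}\left[F_k^+\frac{1+\cos^2\iota}{2}+iF_k^\times\cos\iota\right].
\end{equation}
Here $F_k^{+,\times}$ are the antenna patterns and $\sigma_k$ is eight times the horizon distance, so that $|a_k|\le\sigma_k/D$. We let $\sigma$ be any number with $\sigma^2\ge\sum_k\sigma_k^2$.

Let $F_k=F_k^++iF_k^\times$ at $\psi=0$, and let $A$ be the $N\times2$ matrix with rows $\sigma_k(F_k,F_k^*)$. Each column of $A$ has norm at most $\sigma$. Then $a=Ab$, where
\begin{equation}\label{eq:b}
b_{1,2}=\frac{(1\pm\cos\iota)^2}{4D}\,e^{i(\phi\mp2\psi)}
\end{equation}
are the circular polarization amplitudes. The complex SNRs are $z_k=\sum_f\hat h_k^*d_k e^{2\pi ift_k}$, and $|z|$ is the network SNR at $(\nhat,t)$. The likelihood ratio is
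\begin{align}
\mathcal{L}&=\frac{S(d)}{P_{\rm n}(d)},\qquad S(d)=P_0(d)\,\langle B\rangle_{\nhat,t},\label{eq:LR}\\
B&=\int dp(b)\,\exp\left[{\rm Re}(a^\dagger z)-\tfrac12|a|^2\right],\label{eq:B}
\end{align}
where $p$ is the source population and the average is uniform over the sky and the segment. As in Ref.~\cite{hanna}, our concern is the numerator. It assumes that signals arrive in Gaussian noise. The noise model $P_{\rm n}$ is arbitrary and may include glitches.

We take $\cos\iota$, $\psi$ and $\phi$ to be uniform. A population uniform in volume must be cut off somewhere, and we use the distance distribution $3D^2T(D)\,dD$ with the smooth taper
\begin{equation}\label{eq:taper}
T(D)=\frac1{7!}\int_0^{\sqrt{D_0/D}}w^7e^{-w}\,dw .
\end{equation}
Sources are thus counted in units of volume. Their total is $V=D_0^3/7!$, and at most $D^3$ lie within distance $D$. Any $D_0\ge100\,\sigma$ may be used. Since $T>0.999$ for $D\le D_0/400$, the density is uniform to $0.1\%$ for all sources with $|a|\ge4$.

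The integral \eqref{eq:B} would be elementary if $b_1$ and $b_2$ were independent complex Gaussians with $\langle|b_i|^2\rangle=2\lambda_i$. With $\Lambda={\rm diag}(\lambda_1,\lambda_2)$, $M=A^\dagger A$ and $X=A^\dagger z$, completing the square gives
\begin{align}
E(\Lambda)&=\frac{\exp\left[\tfrac12X^\dagger(\Lambda^{-1}+M)^{-1}X\right]}{\det(1+\Lambda M)}\label{eq:E}\\
&=\frac{\exp\left[\tfrac12|z|^2-\tfrac12z^\dagger(1+C)^{-1}z\right]}{\det(1+C)},\label{eq:E2}
\end{align}
where $C=A\Lambda A^\dagger$. Equation~\eqref{eq:E} involves only $2\times2$ matrices, and it remains regular when $M$ is singular.

We now show that the physical population is a mixture of these Gaussians. The phases of $b_1$ and $b_2$ are independent and uniform, so only $x_i=|b_i|^2$ need to be considered. Let $v_i=x_i^{1/4}$. From Eq.~\eqref{eq:b},
\begin{equation}
v_{1,2}=\tfrac12 r(1\pm\cos\iota),\qquad r=v_1+v_2=D^{-1/2}.
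\end{equation}
Since $3D^2|dD|=6r^{-7}dr$ and $dv_1dv_2=\tfrac12r\,dr\,d\cos\iota$, we have $dp=6r^{-8}T\,dv_1dv_2$. The density in $(x_1,x_2)$ is therefore
\begin{equation}\label{eq:p}
p(x_1,x_2)=\frac38\,\frac{T(D)}{(x_1x_2)^{3/4}\,\big(x_1^{1/4}+x_2^{1/4}\big)^8}.
\end{equation}
Substituting $w=sr$ in Eq.~\eqref{eq:taper} separates the two polarizations,
\begin{equation}\label{eq:sep}
dp=\frac6{7!}\int_0^{\sqrt{D_0}}\!ds\,s^5\prod_{i=1}^2 s\,e^{-sv_i}\,dv_i .
\end{equation}
At fixed $s$ the $v_i$ are independent exponential variables. By Gauss's multiplication formula, for ${\rm Re}\,\nu\ge0$,
\begin{equation}
\big\langle(s^4x_i)^\nu\big\rangle=\Gamma(1+4\nu)=256^\nu\prod_{j=1}^4\frac{\Gamma(\nu+j/4)}{\Gamma(j/4)} .
\end{equation}
Hence $s^4x_i$ is distributed as $256\,G_{1/4}G_{1/2}G_{3/4}G_1$, where the $G_\beta$ are independent gamma variables of shape $\beta$. The last factor is exponentially distributed, as is the squared modulus of a complex Gaussian. It follows that $b_i$ is a complex Gaussian with the random variance
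\begin{equation}
\lambda_i=128\,s^{-4}\,G_{1/4}G_{1/2}G_{3/4}.
\end{equation}
Let $q$ be the density of $\ln(128\,G_{1/4}G_{1/2}G_{3/4})$, and set $u_i=\ln\lambda_i$. We have shown that
\begin{align}
p(x_1,x_2)&=\int d^2u\;W(u)\,g(x_1,u_1)\,g(x_2,u_2),\label{eq:mix}\\
W(u)&=\frac6{7!}\int_0^{\sqrt{D_0}}\!ds\,s^5\prod_{i=1}^2q(u_i+4\ln s),\label{eq:W}
\end{align}
where $g(x,u)=\tfrac12e^{-u}\exp(-\tfrac12xe^{-u})$. Consequently
\begin{equation}\label{eq:exact}
B=\int d^2u\;W(u)\,E(\Lambda)
\end{equation}
holds exactly, with a positive weight that involves neither the detectors nor the data.

We reduce Eq.~\eqref{eq:exact} to a finite sum in three steps. For the first two we bound the relative error of the prior \eqref{eq:mix}. Because the likelihood is positive, such a bound passes unchanged to $B$, however sharply the likelihood is peaked.

The first step replaces the integral by a sum over a checkerboard lattice of spacing $\Delta$. Its nodes and weights are
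\begin{equation}\label{eq:lattice}
\lambda_i=\sigma^{-2}e^{j_i\Delta}\quad(j_1+j_2\text{ even}),\qquad w_j=2\Delta^2W(u).
\end{equation}
To bound the error we continue the integrand $H(u)$ of Eq.~\eqref{eq:mix} to complex $u$. Fix $0<\theta<\pi/2$ and write $c_\theta=\cos(\theta/3)$. The density of $\ln G_\beta$ is $q_\beta(u)=\exp(\beta u-e^u)/\Gamma(\beta)$, so that
\begin{equation}
|q_\beta(u\pm i\theta/3)|=c_\theta^{-\beta}\,q_\beta(u+\ln c_\theta).
\end{equation}
Up to a translation, $q$ is the convolution of three such densities. Sharing a shift of $i\theta$ equally among them gives the first of the relations
\begin{align}
|q(u\pm i\theta)|&\le c_\theta^{-3/2}\,q(u+3\ln c_\theta),\\
|g(x,u\pm i\theta)|&=c_\theta^{3}\,g(\gamma x,u+3\ln c_\theta),
\end{align}
and the second follows from the definition of $g$, with $\gamma=c_\theta^3\cos\theta<1$. Since $T$ is decreasing, Eq.~\eqref{eq:p} implies $p(\gamma x_1,\gamma x_2)\le\gamma^{-7/2}p(x_1,x_2)$. For every choice of signs we therefore have
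\begin{multline}\label{eq:shift}
\int d^2u\,|H(u_1\pm i\theta,u_2\pm i\theta)|\le c_\theta^3\,p(\gamma x_1,\gamma x_2)\\
\le\sec^{15/2}(\theta/3)\,\sec^{7/2}\theta\;p(x_1,x_2).
\end{multline}
By shifting both contours, the Fourier transform of $H$ at $(\xi_1,\xi_2)$ is at most $e^{-\theta(|\xi_1|+|\xi_2|)}$ times this bound. Analyticity and Eq.~\eqref{eq:shift} also justify Poisson summation. The lattice error is thus at most the sum of the moduli of the transform at the nonzero points $\xi=(\pi/\Delta)(n_1,n_2)$ with $n_1+n_2$ even. There are $8m$ such points with $|n_1|+|n_2|=2m$, and $\sum_m8m\,e^{-2\pi m\theta/\Delta}=2/\sinh^2(\pi\theta/\Delta)$. The lattice sum therefore reproduces $p$ at every $x_1,x_2>0$ with relative error at most
\begin{equation}\label{eq:e1}
\eps_1=\frac{2\sec^{15/2}(\theta/3)\,\sec^{7/2}\theta}{\sinh^2(\pi\theta/\Delta)} .
\end{equation}

The second step discards the nodes at which either variance is at least $\lambda_+$. If $e^u\ge\lambda_+$, then for any $x,x'>0$,
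\begin{equation}
g(x,u)\le\tfrac12e^{-u}\le e^{x'/2\lambda_+}g(x',u).
\end{equation}
The nodes with $\lambda_1\ge\lambda_+$ thus contribute at most $(1+\eps_1)e^{x'/2\lambda_+}p(x',x_2)$ to the density at $(x_1,x_2)$. We use $p(x',x_2)\le\frac38(x')^{-11/4}x_2^{-3/4}$ and choose $x'=11\lambda_+/2$. Because $11/(2e)>2$, this contribution is at most a fraction $(1+\eps_1)(2\lambda_+)^{-11/4}v_1^3r^8/T$ of $p(x_1,x_2)$. Adding the nodes with $\lambda_2\ge\lambda_+$ and using $v_1^3+v_2^3\le r^3$ bounds the discarded fraction by $(1+\eps_1)(2\lambda_+D^2)^{-11/4}/T(D)$. This bound decreases with $D$, since Eq.~\eqref{eq:sep} shows that $D^4T(D)$ increases. For all sources beyond a chosen distance $D_1$, the fraction is at most
\begin{equation}\label{eq:e2}
\eps_2=\frac{1+\eps_1}{T(D_1)}\,\big(2\lambda_+D_1^2\big)^{-11/4}.
\end{equation}

The third step merges variances that are too small for the data to distinguish. The nodes with both variances at most $\lambda_-$ form one group. The nodes with exactly one variance at most $\lambda_-$ are grouped by which variance it is and by the value of the other. We replace each group by a single node, carrying the total weight of the group and placed at its weighted mean $\bar\Lambda$.

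Suppose that $|z|\le\rho$. Consider $E$ along the straight path from $\bar\Lambda$ to a member $\Lambda$ of the group, parametrized over $[0,1]$. The matrix $Z=A(\Lambda-\bar\Lambda)A^\dagger$ has trace norm at most $\zeta=\sigma^2\sum_i|\lambda_i-\bar\lambda_i|$. With $R=(1+C)^{-1}$, Eq.~\eqref{eq:E2} gives
\begin{align}
(\ln E)'&=-{\rm tr}(RZ)+\tfrac12z^\dagger RZRz,\\
(\ln E)''&={\rm tr}(RZRZ)-z^\dagger RZRZRz .
\end{align}
Since $0<R\le1$, the first is at most $(1+\rho^2/2)\zeta$ in modulus and the second lies between $-\rho^2\zeta^2$ and $\zeta^2$. With $\kappa=2+\rho^2/2$, it follows that $|E''|\le\kappa^2\zeta^2e^{\kappa\zeta}E(\bar\Lambda)$ along the path. We apply Taylor's theorem and average over the group, whereupon the linear term vanishes. Each variance ranges over an interval of length at most $\lambda_-$, so its standard deviation is at most $\lambda_-/2$. Thus $\zeta\le2\sigma^2\lambda_-$, and the mean of $\zeta^2$ is at most $\sigma^4\lambda_-^2$. The group average of $E$ therefore differs from $E(\bar\Lambda)$ by at most $\eps_3E(\bar\Lambda)$, where
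\begin{equation}\label{eq:e3}
\eps_3=\tfrac12\eta^2e^{2\eta},\qquad\eta=(2+\rho^2/2)\,\sigma^2\lambda_- .
\end{equation}

What remains is the finite sum
\begin{equation}\label{eq:Bhat}
\hat B=\sum_{j=1}^Kw_j\,E(\Lambda_j),\qquad K\le\lceil J^2/2\rceil+2J+1,
\end{equation}
where $J$ is the number of lattice levels strictly between $\lambda_-$ and $\lambda_+$. Let $B_1$ be the part of Eq.~\eqref{eq:B} due to sources with $D\ge D_1$, and define $\eps$ by $e^{-\eps}=1-\eps_1-\eps_2-\eps_3$, assumed positive. The three steps place $\hat B$ between $(1-\eps_1-\eps_2)B_1/(1+\eps_3)$ and $(1+\eps_1)B/(1-\eps_3)$. This gives our central result,
\begin{equation}\label{eq:main}
e^{-\eps}B_1\le\hat B\le e^{\eps}B\qquad\text{whenever }|z|\le\rho .
\end{equation}
It holds at every sky position and for every network with $\sum_k\sigma_k^2\le\sigma^2$, including aligned detectors and a single detector. Within that limit, the table $\{w_j,\Lambda_j\}$ need not be rebuilt when a horizon distance changes or a detector drops out.

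Finally, we average over time and sky position. We use a uniform time grid whose step $\delta t$ divides $T_s$, and any sky quadrature with positive weights that is exact for spherical harmonics up to degree $L$. A product Gauss rule achieves this with about $L^2/2$ points. The computed numerator is
\begin{equation}\label{eq:Shat}
\hat S(d)=P_0(d)\,\langle\hat B\rangle_{\rm grid}.
\end{equation}
We bound the grid error in the norm $\|\cdot\|$ given by integrating the modulus over all data $d$, because this norm controls the number of detections.

Let $h(\alpha)$ be a periodic family of waveforms that is entire in $\alpha$. When its real components are continued to $\alpha+iy$, they acquire an imaginary part of length
\begin{equation}
I=\tfrac12\,|h(\alpha+iy)-h(\alpha-iy)| .
\end{equation}
Since $P_0$ is a unit Gaussian, $\|P_0(d-h)\|=e^{I^2/2}$ there. Shifting the contour shows that the Fourier coefficient $P_\omega$ of $P_0(d-h(\alpha))$ at angular frequency $\omega$ obeys, for any $y>0$,
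\begin{equation}\label{eq:fourier}
\|P_\omega\|\le\exp\Big(-|\omega|y+\tfrac12\max_\alpha I^2\Big).
\end{equation}

Take $\alpha=t$ first. Because $\phi$ is uniform, we may multiply the waveform by $e^{2\pi if_0t}$ for any frequency bin $f_0$. Then $I^2\le\Psi_t(y)/D^2$, where
\begin{equation}
\Psi_t(y)=\sum_{k,f}\sigma_k^2|\hat h_k|^2\sinh^2[2\pi(f-f_0)y].
\end{equation}
The error of the time grid consists of the coefficients at the nonzero multiples of $2\pi/\delta t$. For a source at $D\ge D_1$ its norm is at most
\begin{equation}\label{eq:et}
e_t=\inf_{y>0}\;\frac{2\,e^{\Psi_t(y)/2D_1^2}}{e^{2\pi y/\delta t}-1}.
\end{equation}

Next let $\alpha$ rotate the source rigidly about any axis through the origin, and let $\tau=\max_k|\vec r_k|/c$. The response is quadratic in the rotation matrix, so $a_k$ is a trigonometric polynomial of degree two in $\alpha$. Bernstein's inequality and the maximum principle give $|a_k|\le e^{2|y|}\sigma_k/D$ and $|a_k'|\le2e^{2|y|}\sigma_k/D$ at $\alpha+iy$. The time $t_k$ is a constant plus a sinusoid of amplitude at most $\tau$, so $|{\rm Im}\,t_k|\le\tau\sinh|y|$ and $|t_k'|\le\tau\cosh y$. Hence
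\begin{equation}
|h_k'|\le\frac{\sigma_k|\hat h_k|}{D}(2+2\pi f\tau\cosh y)\,e^{2|y|+2\pi f\tau\sinh|y|}.
\end{equation}
Integrating from $\alpha-iy$ to $\alpha+iy$ gives $I^2\le\Psi_n(y)/D^2$, where
\begin{equation}
\Psi_n(y)=\sum_{k,f}\sigma_k^2|\hat h_k|^2\big(e^{2y+2\pi f\tau\sinh y}-1\big)^2 .
\end{equation}

Let $\Phi(\nhat)$ be the density of the data at fixed $D$ and $\nhat$, averaged over time and orientation. Let $Y$ be any rotated copy of the harmonic $Y_{ll}$, scaled to unit mean square so that its mean modulus is at most one. About its own axis $Y$ varies as $e^{il\alpha}$. Applying Eq.~\eqref{eq:fourier} on each circle around that axis gives
\begin{equation}\label{eq:Y}
\|\langle\Phi Y^*\rangle_{\nhat}\|\le e^{-ly+\Psi_n(y)/2D^2}.
\end{equation}
By Schur orthogonality, the degree-$l$ part of $\Phi$ at a point $\nhat_0$ is $2l+1$ times the average of $\langle\Phi Y^*\rangle_{\nhat}\,Y(\nhat_0)$ over all rotations of $Y$. Its norm is thus at most $2l+1$ times the bound \eqref{eq:Y}. The quadrature is exact for $l\le L$ and its positive weights sum to one, so for $D\ge D_1$ its error is at most
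\begin{equation}\label{eq:en}
e_n=\inf_{y>0}\;e^{\Psi_n(y)/2D_1^2}\sum_{l>L}(2l+1)\,e^{-ly}.
\end{equation}
Adding the two errors and integrating over distance, we find that $S_g=P_0\langle B_1\rangle_{\rm grid}$ satisfies
\begin{equation}\label{eq:grid}
\|S_g-P_0\langle B_1\rangle_{\nhat,t}\|\le V(e_t+e_n).
\end{equation}

\section{Results}\label{sec:results}

To assess the method of Sec.~\ref{sec:lr}, we determine how many terms it needs, compare this with sampled orientations, and bound its loss of detections.

Table~\ref{tab:terms} evaluates the bounds for four choices of parameters. With variances spaced by factors of two, Eq.~\eqref{eq:e1} at $\theta=1.16$ gives $\eps_1<0.0096$. Halving $\Delta$ and taking $\theta=1.37$ gives $\eps_1<10^{-7}$. In the first three rows $\eps_2<0.0034$ and $\eps_3<0.006$, and in the last both are below $3\times10^{-7}$. A 64-fold increase in the range of SNR costs a factor of about four in terms.

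\begin{table}[t]
\caption{Number of terms $K$ that guarantees Eq.~\eqref{eq:main} for any network and any data with network SNR up to $\rho$. The lower bound omits sources nearer than $D_1$. The entries follow from Eqs.~\eqref{eq:e1}, \eqref{eq:e2}, \eqref{eq:e3} and \eqref{eq:Bhat}, and hold for every $D_0\ge100\,\sigma$.}
\label{tab:terms}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\rho$&$\sigma/D_1$&$e^{\Delta}$&$\sigma^2\lambda_-$&$\sigma^2\lambda_+$&$\eps$&$K$\\
\hline
20&32&2&$2^{-11}$&$2^{12}$&0.02&287\\
160&256&2&$2^{-17}$&$2^{18}$&0.02&647\\
1280&2048&2&$2^{-23}$&$2^{24}$&0.02&1151\\
160&256&$\sqrt2$&$2^{-24}$&$2^{23}$&$10^{-6}$&4512
\end{tabular}
\end{ruledtabular}
\end{table}

When the network sees both polarizations, the distinction between $B_1$ and $B$ can be removed. Let $\mu^2>0$ be the smaller eigenvalue of $M$, and take $\rho\ge1$ and $D_1\le\mu/(6\rho)$. Since $|b|^2=v_1^4+v_2^4\ge1/(8D^2)$, a source inside $D_1$ has $|a|>2\rho$. The integrand of Eq.~\eqref{eq:B} is then below one, so $B-B_1\le D_1^3$. A source beyond $\sigma$ has $|a|\le1$, so Jensen's inequality for the phase average gives $B\ge e^{-1/2}(V-\sigma^3)>100\,\sigma^3$. If also $D_1^3\le\eps\sigma^3$, Eq.~\eqref{eq:main} gives $|\ln(\hat B/B)|\le2\eps$ for $\eps\le1/2$. The three error bounds are met with $1/\Delta=O(\ln(1/\eps))$, $\lambda_+=O(\eps^{-4/11}D_1^{-2})$ and $1/\lambda_-=O(\sigma^2\rho^2\eps^{-1/2})$. Hence
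\begin{equation}\label{eq:K}
K=O\!\left(\ln^2\frac1\eps\;\ln^2\frac{\rho\sigma}{\mu\eps}\right)
\end{equation}
terms give $B$ to relative accuracy $\eps$ for all $|z|\le\rho$.

No fixed set of orientations can match this growth with $\rho$. At a given sky position with $\mu>0$, consider a rule that averages over $K'$ pairs $(\iota,\psi)$ with positive weights and integrates exactly over distance and phase. This covers fixed quadratures such as that of Ref.~\cite{singer}, as well as any given draw from the prior. The signals $a$ of such a rule lie on $K'$ complex lines in the two-dimensional range of $A$. Let $z$ be uniformly distributed on the sphere $|z|=\rho$ in that range. Its squared distance from any one line is uniform on $[0,\rho^2]$. By the union bound and compactness, some $z$ has squared distance at least $\rho^2/K'$ from all of the lines. The integrand of Eq.~\eqref{eq:B} equals $e^{\rho^2/2-|z-a|^2/2}$, so for this $z$ the rule returns at most $Ve^{\rho^2/2-\rho^2/2K'}$.

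To bound the true value from below, write $z=Ab_0$, with $|b_0|\le\rho/\mu$. On the ball $|b-b_0|\le1/\sigma$ we have $|z-a|^2\le2$ and $x_i\le(\rho/\mu+1/\sigma)^2$. The density of $b$ is $p(x_1,x_2)/\pi^2$, which by Eq.~\eqref{eq:mix} decreases in each argument. Equation~\eqref{eq:p} then gives $B\ge c_0\rho^{-7}e^{\rho^2/2}$, where $c_0>0$ does not depend on $\rho$. To be correct even within a factor of two for all $|z|\le\rho$, the rule must have
\begin{equation}\label{eq:lower}
K'\ge\frac{\rho^2}{14\ln\rho+2\ln(2V/c_0)} .
\end{equation}
The mixture needs only $O(\ln^2\rho)$ terms. Sampled orientations must resolve the likelihood, which narrows as the SNR grows, while the Gaussians need only resolve the prior. The comparison is asymptotic, and Eq.~\eqref{eq:lower} does not apply to rules that move their nodes in response to the data.

We now turn to the accuracy of the full seven-parameter integral. Let $\mathcal{D}$ be the set of data with $|z|\le\rho$ at every grid point. On $\mathcal{D}$, Eq.~\eqref{eq:main} gives $e^{-\eps}S_g\le\hat S\le e^\eps(S_g+Q)$, where $Q=P_0\langle B-B_1\rangle_{\rm grid}$. Define $S_*=\max(S_g,e^{-\eps}\hat S)$, which lies between $S_g$ and $S_g+Q$. Both $Q$ and $P_0\langle B-B_1\rangle_{\nhat,t}$ have norm at most $D_1^3$. With Eq.~\eqref{eq:grid}, we obtain
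\begin{equation}\label{eq:star}
|\ln(\hat S/S_*)|\le\eps,\qquad\int_{\mathcal D}|S_*-S|\le\delta V,
\end{equation}
where
\begin{equation}
\delta V=2D_1^3+V(e_t+e_n).
\end{equation}
By Markov's inequality, for any $0<\beta<1$ the ratio $\hat S/S$ lies between $e^{-\eps}(1-\beta)$ and $e^{\eps}(1+\beta)$ for all but a volume $\delta V/\beta$ of the signals in $\mathcal{D}$.

Equation~\eqref{eq:star} also bounds the receiver operating characteristic. Let $\hat{\mathcal A}\subset\mathcal D$ be the data for which $\hat S/P_{\rm n}$ exceeds a threshold $\mathcal{L}_0$. Let $\mathcal N\subset\mathcal D$ be the data for which $\ln(\hat S/P_{\rm n})$ is within $\eps$ of $\ln\mathcal{L}_0$. Let $\mathcal A\subset\mathcal D$ be the data accepted by any other method whose false alarm probability is no larger, $P_{\rm n}(\mathcal A)\le P_{\rm n}(\hat{\mathcal A})$. As in the Neyman--Pearson lemma,
\begin{equation}
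S_*(\mathcal A)-S_*(\hat{\mathcal A})\le\int(1_{\mathcal A}-1_{\hat{\mathcal A}})(S_*-\mathcal{L}_0P_{\rm n}).
\end{equation}
The integrand is positive only where $\mathcal{L}_0P_{\rm n}$ lies between $S_*$ and $\hat S$. Such data belong to $\mathcal N$, and there the integrand is at most $|S_*-\hat S|\le(e^\eps-1)S_*$. Thus $\int\chi S_*\le0$ for $\chi=1_{\mathcal A}-1_{\hat{\mathcal A}}-(e^\eps-1)1_{\mathcal N}$. Since $|\chi|\le e^\eps$, replacing $S_*$ by $S$ gives
\begin{equation}\label{eq:roc}
S(\mathcal A)-S(\hat{\mathcal A})\le(e^\eps-1)\,S(\mathcal N)+e^\eps\,\delta V .
\end{equation}
The left side is the gain in sensitive volume of the other method. That method may be any of those in Sec.~\ref{sec:intro}, or the exact likelihood ratio itself. The bound holds at every threshold and for every noise model. It extends to a bank of templates with positive prior weights, because Eq.~\eqref{eq:star} is preserved when the densities and the $\delta V$ are averaged over templates.

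As an example, take the second row of Table~\ref{tab:terms}, with right-angle detectors and $\sigma^2=\sum_k\sigma_k^2$. The isotropic average of $(|a|D)^2$ is $4\sigma^2/25$. By Jensen's inequality, the sources with $|a|>8$ occupy a volume of at least $0.999\,(\sigma/20)^3$, and $2e^\eps D_1^3$ is less than $0.1\%$ of this. Apart from the grid error, no method can therefore gain more than $0.1\%$ of that volume, plus about 2\% of the signals whose log likelihood ratio falls within $0.02$ of the threshold.

The grid error falls exponentially as the grid is refined. At fixed $f_{\max}$ and $\tau$, taking $y$ to be a small constant times $D_1/\sigma$ keeps $\Psi_t/D_1^2$ and $\Psi_n/D_1^2$ of order one. Equations~\eqref{eq:et} and \eqref{eq:en} then give $V(e_t+e_n)\le D_1^3$ once $L$ and $1/\delta t$ are of order $(\sigma/D_1)\ln(D_0/D_1)$. These requirements do not involve $N$. Each grid point costs $O(N)$ operations to form $X$ and $M$, followed by $K$ exponentials, so the total cost is linear in the number of detectors.

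\section{Conclusion}\label{sec:conclusion}

We have shown that the physical prior on the distance, inclination, polarization and phase of a compact binary is an exact mixture of Gaussians. It yields a multi-detector likelihood ratio whose error is bounded in advance, from a table that serves every network and grows only as the squared logarithm of the SNR. Equation~\eqref{eq:roc} limits what any further refinement of the consistency test can gain within this signal model.

The analysis is restricted to non-precessing quadrupolar signals and to the tapered Euclidean population of Eq.~\eqref{eq:taper}. It treats the weights \eqref{eq:W} as exact, and a relative error in computing them would add to $\eps$. We have not implemented or timed the method. The full sum over sky position and time costs far more than the single lookup of Ref.~\cite{hanna}, so in a real-time search it is best suited to candidates that pass a cheaper first cut. Because Eq.~\eqref{eq:main} holds separately at each sky position and time, the sum \eqref{eq:Bhat} can also be used within existing adaptive schemes for those parameters~\cite{singer,roulet}.

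\end{document}
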